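# Online Topological Sorting Below $n^{5/2}$, and the Cost of Minimum Reordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer two questions of Haeupler, Sen, and Tarjan about maintaining a topological order as arcs are added to an $n$-vertex directed graph. The first is whether the $O(n^{5/2})$ bound for the method of Kavitha and Mathew is tight. It is not: in the form known as topological search, the method takes $O(n^{22/9+\epsilon})$ time for every $\epsilon>0$. This improves the best published bound we know for keeping the vertices of a dense graph explicitly numbered from $1$ to $n$. The proof bounds a generalization of the $k$-level problem in which no geometry is available. The second question is whether an addition can be handled in time polynomial in $\delta$, the minimum number of vertices that must move. We give a deterministic algorithm that moves exactly $\delta$ vertices in $O((\delta+1)(\alpha+\log n)\log n)$ worst-case time, where $\alpha$ is the arboricity. No deterministic algorithm has a bound depending on $\delta$ alone. On general graphs with $m$ arcs, a factor of $m^{1/2-o(1)}$ is necessary unless the online matrix-vector conjecture fails.

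## 1 Introduction

We study two measures of the work needed to keep a growing directed graph topologically ordered. One is the total time when the order is stored explicitly. The other is the time for a single arc addition, compared with the smallest change to the order that the addition forces.

A *topological order* is a total order of the vertices in which the tail of every arc precedes its head. We start with $n$ vertices and no arcs. Distinct arcs arrive one at a time, $m$ in all. After each, we must either restore a topological order or report a cycle and stop. In the *topological sorting problem* [13], the order must be stored as a numbering of the vertices from $1$ to $n$, together with the inverse array. An algorithm is *local* if adding $(v,w)$ moves only vertices lying between $w$ and $v$, inclusive.

For topological sorting, Marchetti-Spaccamela et al. [17] obtained $O(mn)$ total time, Ajwani et al. [1] obtained $O(n^{2.75})$, and Kavitha and Mathew [15] obtained $O(n^{5/2})$. Katriel [13] proved that local algorithms need $\Omega(n^2)$ time. The exponent $5/2$ comes from a linear program that bounds the total change in the vertex numbers. Haeupler, Sen, and Tarjan [11] observed that this program might miss some constraints, and asked for tight examples or a better analysis. Haeupler et al. [10] simplified the algorithm of Kavitha and Mathew to *topological search*. They derived an $n^2 2^{\Omega(\sqrt{\log n})}$ lower bound on its running time from the $k$-level problem, but the upper bound stayed at $O(n^{5/2})$.

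Better bounds are known if no explicit numbering is required. Bender et al. [3] maintain an order in $O(n^2\log n)$ time, and Bhattacharya and Kulkarni [5] do so in $\tilde O(m^{4/3})$ expected time. Chen et al. [6] detect cycles and maintain strong components in $m^{1+o(1)}$ time. We do not improve these three bounds.

The second measure goes back to Alpern et al. [2]. Their bound, like that of Pearce and Kelly [19], depends on the degrees of the vertices to be moved. Haeupler, Sen, and Tarjan [11] pointed out that no known algorithm runs in time polynomial in just the number of such vertices.

Our main result is that topological search takes $O(n^{22/9+\epsilon})$ time, which is $O(n^{2.445})$ for small $\epsilon$. The linear program uses the fact that two vertices are exchanged at most once. We use a stronger fact: after two vertices are exchanged, every later order respects the resulting path. Vertices that have been exchanged often are thereby tied into groups. Only a few groups can straddle a given position at one time, and activity in any other group creates many new pairs joined by paths. For the second measure we give an algorithm and two lower bounds.

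Section 2 describes topological search and reduces its analysis to a problem about sequences of sets. Section 3 solves that problem. Section 4 gives the algorithm for minimum reordering. Section 5 proves the lower bounds and discusses what remains open.

## 2 Topological Sorting via Frugal Reordering

A *gap* of an order is a place between two consecutive positions, or at either end. The *displacement* of an arc addition is the sum, over all vertices, of the absolute change in position. Call a topological sorting algorithm *frugal* if, when it adds $(v,w)$, every vertex whose position increases is reachable from $w$ and every vertex whose position decreases can reach $v$. We shall bound the total displacement of every frugal algorithm.

We first restate topological search [10], a frugal algorithm whose running time is proportional to its displacement. It stores the graph as an adjacency matrix. If $v$ precedes $w$, adding $(v,w)$ changes only the matrix. Otherwise, let $i$ and $j$ be the positions of $w$ and $v$, and initialize queues $F=[w]$ and $B=[v]$. While $j-i>1$, apply the appropriate case:

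**Case f.** $|F|\le|B|$: increase $i$ by one. If some member of $F$ has an arc to the vertex in position $i$, append that vertex to $F$.

**Case b.** $|F|>|B|$: decrease $j$ by one. If the vertex in position $j$ has an arc to some member of $B$, append that vertex to $B$.

If there is now an arc from $F$ to $B$, report a cycle. Otherwise, make the queues equal in size. If they are unequal, then $|F|=|B|+1$ and the last member of $F$ is in position $i$; remove it from $F$ and decrease $i$ by one. Then vacate the positions of all members of $F$ and $B$.

Next sweep upward through the positions $q=i+1,i+2,\ldots$ until $F$ is empty. If $q$ holds a vertex with an arc from a current member of $F$, append that vertex to $F$ and vacate $q$. Then, if $q$ is vacant, move the first member of $F$ out of the queue and into $q$. Finally, sweep symmetrically downward from position $i$ using $B$.

**Lemma 1** ([10])**.** *Topological search is correct and frugal. An addition that creates no cycle takes $O(1)$ time plus $O(1)$ per unit of displacement.*

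*Proof.* When the search ends, $F$ consists of the descendants of $w$ in positions at most $i$, and $B$ consists of the ancestors of $v$ in positions greater than $i$. Hence there is a path from $w$ to $v$ exactly when there is an arc from $F$ to $B$. If there is no such path, this description of $F$ and $B$ remains true after the sizes are made equal.

During the upward sweep, the size of $F$ equals the number of positions vacated by $B$ that have not yet been reached. The sweep therefore fills them all. The downward sweep is symmetric. Afterward no arc leads from a position greater than $i$ to a position at most $i$, and $v$ precedes $w$.

Consider an arc $(x,y)$ with both ends now in positions greater than $i$. Queued vertices keep their relative order and move only upward. So the arc can be reversed only if $x$ was queued and $y$ was not. But then $x$ left the queue before the sweep reached $y$, so $x$ still precedes $y$. The lower positions are symmetric. Every vertex that enters $F$ is reachable from $w$, and every vertex that enters $B$ can reach $v$, so the algorithm is frugal.

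Each step of the search or of a sweep takes time proportional to the size of one queue. All members of that queue cross the gap passed by the step, and each gap is charged $O(1)$ times. If the equalized queues have size $k$, the cycle test takes $O(k^2)$ time and the displacement is at least $k^2$. ∎

To bound the displacement, we examine one gap at a time. An *exchange sequence* of length $T$ is a sequence $U_0,\ldots,U_T$ of subsets of $\{1,\ldots,n\}$ with two properties:

1. $U_t$ is obtained from $U_{t-1}$ by replacing an element $y_t$ with a new element $x_t>y_t$.
2. For every $s\ge t$, if $y_t\in U_s$ then $x_t\in U_s$.

We call $(y_t,x_t)$ the *link born at time $t$*. Its *tail* is $y_t$, its *head* is $x_t$, and its *length* is $x_t-y_t$.

**Lemma 2.** *If every exchange sequence has length at most $T$, then every frugal algorithm has total displacement at most $2nT$.*

*Proof.* Ignore an addition that creates a cycle, and name each vertex by its final position. Fix a gap, and let $U$ be the set of vertices after it. An addition removes a set $Y$ from $U$ and adds a set $X$ of the same size. By frugality, every $y\in Y$ now has a path to every $x\in X$. Thus $y<x$, and $y$ precedes $x$ in the new order and in every later one.

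Break the change into single exchanges, removing the elements of $Y$ in increasing order and adding those of $X$ in decreasing order. We must check property 2 for each intermediate set $U'$. Links already born during this addition have their tails outside $U'$. Let $(p,q)$ be an older link with $p\in U'$. Both the old and the new $U$ respect it, and $q>p$.

- If $p$ belongs to both the old and the new $U$, so does $q$.
- If $p\in Y$, then $q$ belongs to the old $U$ and is not removed before $p$.
- If $p\in X$, then $q$ belongs to the new $U$ and is not added after $p$.

In each case $q\in U'$. So at most $2T$ crossings of this gap occur, and the total displacement is the number of crossings summed over all gaps. ∎

## 3 Counting Exchanges via Settled Pairs

**Theorem 1.** *For every fixed $\epsilon>0$, every exchange sequence has length $O(n^{13/9+\epsilon})$.*

Levels in line arrangements give a special case. Number the lines by slope, and let $U$ be the $k$ highest lines on a vertical line sweeping from left to right. In that setting the next lemma is the classical argument of Lovász [16]. Dey's improvement to $O(n^{4/3})$ [7] counts crossings in the plane, and we have no counterpart for these.

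**Lemma 3.**

(a) *The links are distinct and have total length at most $n^2$. Hence $T\le 2n^{3/2}$.*

(b) *At each vertex, incoming and outgoing links are born alternately.*

(c) *At most $2n$ of the links born by time $a+n$ have exactly one end in $U_a$.*

*Proof.* We have $y_t\in U_{t-1}$ and $x_t\notin U_{t-1}$, so by property 2 the link $(y_t,x_t)$ was not born earlier. Each link increases the sum of the elements of the set by its length. There are thus at most $n^{3/2}$ links longer than $n^{1/2}$, and at most $n^{3/2}$ others. This gives (a). Part (b) holds because a vertex alternately enters and leaves the set.

No link born by time $a$ leaves $U_a$. The number that enter $U_a$ is therefore the sum over $U_a$ of in-degree minus out-degree, which is at most $n$ by (b). At most $n$ further links are born by time $a+n$. ∎

We shall partition time into *windows* $(a,b]$ with $b-a\le n$. The *drift* of such a window is $|U_b\setminus U_a|$.

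At the start of a window, put a black pebble on each vertex of $U_a$ and a white pebble on each other vertex. When a link is born, swap the pebbles on its ends. Black pebbles then follow links forward, and white pebbles follow links backward.

A pair $(p,z)$ is *settled* in the window $(a,b]$ if $p\in U_a$, $z\notin U_a$, and there is a path from $p$ to $z$ of links born by time $b$. From time $b$ on, no set contains $p$ without $z$. So **each pair is settled in at most one window**. In particular, for any $r$, at most $nr$ pairs with $z-p\le r$ are settled over all windows.

**Lemma 4.** *The total drift of $W$ windows is $O(n^{4/3}+Wn^{2/3})$.*

*Proof.* Let $h=\lceil n^{1/3}\rceil$. Call a link *short* if its length is at most $n^{2/3}$. At most $n^{4/3}$ links are not short.

A *trip* consists of a window $(a,b]$ and a vertex $x\in U_b\setminus U_a$, so the total drift is the number of trips. Let $p$ be the starting vertex of the black pebble that ends on $x$. Assign each trip to the first case that applies.

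**Case 1.** $x-p>n^{2/3}$. There are at most $n^{4/3}$ such trips, by Lemma 3(a).

**Case 2.** Fewer than $2h$ short links out of $x$ are born by time $a$. Between any two trips of $x$, a link out of $x$ is born. Hence there are at most $2hn+n^{4/3}$ such trips.

**Case 3.** At least $h$ links born by time $a$ lead from $x$ into $U_a$. By Lemma 3(c), there are at most $2n/h$ such trips per window.

**Case 4.** Otherwise, at least $h$ short links $(x,z)$ born by time $a$ have $z\notin U_a$. Each gives a settled pair $(p,z)$ with $z-p\le2n^{2/3}$. Different trips in one window have different vertices $p$. Hence there are at most $2n^{5/3}/h$ such trips. ∎

Drift counts only net changes, and a pebble may cross many links within one window. To control this we divide the vertices into blocks, choose the windows, and then refine the blocks into pieces. Assume $\epsilon\le1/2$. Constants may depend on $\epsilon$, and we take $n$ to be sufficiently large.

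**Blocks.** Let $N(j)$ be the number of links of length at least $j$. Choose $\ell\in\{1,\ldots,n\}$ to maximize $\ell^\epsilon N(\ell)$, and define $d$ by $N(\ell)=nd$. Then $T=N(1)\le n^{1+\epsilon}d$, so it suffices to prove $d=O(n^{4/9})$. We may assume $d\ge n^{4/9}$. Set
$$\kappa=\lceil128^{1/\epsilon}\rceil,\qquad g=\kappa\ell,\qquad D=\lfloor d/64\rfloor,\qquad \Lambda=D^2/\kappa .$$
Lemma 3(a) gives $\ell\le n/d$. Thus $g=O(n^{5/9})$ and $\Lambda=\Omega(n^{8/9})$, so $g\le\Lambda$.

Cut $\{1,\ldots,n\}$ into intervals, called *blocks*, at every $g$-th place, using a uniformly random offset. The expected number of links joining different blocks is
$$\frac1g\sum_{j=1}^gN(j)\;\le\;\frac{nd\,\ell^\epsilon}{g}\sum_{j=1}^g j^{-\epsilon}\;\le\;2nd\,\kappa^{-\epsilon}\;\le\;\frac{nd}{64}.$$
Fix an offset that meets this bound, and *discard* the links joining different blocks. Discarding is only a label used in the count; it does not change the sequence or the motion of the pebbles.

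**Windows.** A pebble is *far* once it has moved a distance greater than $\Lambda$ in the current window. End the window as soon as $D$ pebbles of one color are far, or $n$ links have been born in it, or the sequence ends. Each window thus has at most $D$ far pebbles of each color.

A window ending for the first reason has links of total length greater than $D\Lambda$. By Lemma 3(a), the number of windows is at most
$$\frac{n^2}{D\Lambda}+2n^{1/2}+1=O(n^{2/3}).$$
By Lemma 4, their total drift is $O(n^{4/3})$.

**Pieces.** Begin with the blocks as the pieces, and process the windows from last to first. For the window $(a,b]$, consider each current piece $Q$. Split $Q$ into $Q\cap U_a$ and $Q\setminus U_a$ if both parts have at least $D$ vertices and fewer than $D^2$ links born by time $b$ join them. Discard those links. The resulting partition gives the *pieces of this window*.

Each split increases the number of pieces of size at least $D$, so there are at most $n/D$ splits. They discard at most $nD\le nd/64$ links. Call a link *kept* if it is never discarded. Because the windows are processed backward, a kept link born by the end of a window has both ends in one piece of that window.

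A piece of the window $(a,b]$ is *lopsided* if it has fewer than $D$ vertices inside $U_a$ or fewer than $D$ outside. Otherwise it is *balanced*. A balanced piece was not split, so at least $D^2$ links born by time $b$ join its two sides. By Lemma 3(c), each window has at most $2n/D^2$ balanced pieces.

We now single out the links whose ends have long histories.

- A kept link is *useful* if its head has at least $2D$ earlier kept outgoing links and its tail has at least $2D$ earlier kept incoming links.
- A kept link is *good* if it has length at least $\ell$, its head has at least $2D$ earlier useful outgoing links, and its tail has at least $2D$ earlier useful incoming links.

Every good link is useful. We assign each good link to the piece that contains it in the window of its birth.

**Lemma 5.** *There are at least $nd/2$ good links.*

*Proof.* Let $S$ be any set of links. The $j$-th link into a vertex is preceded by at least $j-1$ links out of it. So at most $|S|+2Dn$ links have a head with fewer than $2D$ earlier outgoing links not in $S$. The symmetric statement holds for tails.

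Put $u=nd/64$. At most $2u$ links are discarded, and $2Dn\le2u$. Taking $S$ to be the discarded links shows that at most $2u+2(2u+2u)=10u$ links are not useful. Taking $S$ to be these links shows that at most $2u+2(10u+2u)=26u$ of the $64u$ links of length at least $\ell$ are not good. ∎

**Lemma 6.** *At most $nd/8$ good links are assigned to lopsided pieces.*

*Proof.* Let $Q$ be a piece of the window $(a,b]$ with $|Q\cap U_a|<D$, and suppose some good link is assigned to it. Say that a black pebble *visits* $Q$ if at some time $t\in(a,b]$ it lies on a vertex of $Q$ that has at least $2D$ kept outgoing links born by time $t$.

Every good link assigned to $Q$ is crossed by a visitor. A visitor crosses at most $g/\ell=\kappa$ such links, since it moves monotonically and $Q$ lies within a block.

There are at least $2D$ visitors. To see this, take a good link assigned to $Q$, born at time $t$, with head $x$. Then $x\in U_t$, and $x$ has $2D$ earlier useful outgoing links. Their heads are distinct, lie in $Q$, and belong to $U_t$ by property 2. Each of these heads therefore carries a visitor at time $t$.

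At most $D$ visitors become far in this window; call the others *near*. At least half of the visitors are near, so the number of good links assigned to $Q$ is at most $2\kappa$ times the number of near visitors.

Consider a near visitor that starts on $p\in U_a$ and makes its visit at the vertex $q$. The $2D$ kept links out of $q$ have distinct heads in $Q$, and at least $D$ of these heads $z$ lie outside $U_a$. Each such pair $(p,z)$ is settled in this window, and $z-p\le\Lambda+g\le2\Lambda$. The pair determines the window, the pebble, and the piece. Hence there are at most $2n\Lambda/D$ near visitors, summed over all windows and all pieces of this kind. These pieces are assigned at most $4\kappa n\Lambda/D=4nD$ good links.

Pieces with $|Q\setminus U_a|<D$ are symmetric, using white pebbles, tails, and incoming links. The total is at most $8nD\le nd/8$. ∎

**Lemma 7.** *The number of good links assigned to balanced pieces is $O(n^{7/3}/d^2)$.*

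*Proof.* Consider a window $(a,b]$ of drift $k$. For any $j$, the number of links $(y,x)$ born in the window with $y\le j<x$ is
$$|U_b\cap\{j+1,\ldots,n\}|-|U_a\cap\{j+1,\ldots,n\}|\le k .$$
So the links born in this window inside one block have total length at most $gk$, and at most $\kappa k$ of them are good. The window has at most $2n/D^2$ balanced pieces, and the total drift is $O(n^{4/3})$. ∎

*Proof of Theorem 1.* Lemmas 5–7 give $3nd/8=O(n^{7/3}/d^2)$. Hence $d=O(n^{4/9})$. ∎

**Theorem 2.** *For every fixed $\epsilon>0$, every frugal algorithm has total displacement $O(n^{22/9+\epsilon})$. Topological search handles any sequence of arc additions in $O(n^{22/9+\epsilon})$ time.*

*Proof.* Combine Lemmas 1 and 2 with Theorem 1. Initialization takes $O(n^2)$ time, as does the one addition that may create a cycle. ∎

## 4 Minimum Reordering via Arc Ownership

We turn to the cost of a single addition. The order is now a list, and a *move* deletes one vertex and reinserts it anywhere. Using the structure of Dietz and Sleator [8], moves and order comparisons take $O(1)$ worst-case time.

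Suppose $(v,w)$ is to be added. For a gap $s$, let $X_s$ be the set of descendants of $w$ before $s$, and let $Y_s$ be the set of ancestors of $v$ after $s$. Each vertex counts as its own ancestor and descendant. Define
$$\delta=\min_s\,(|X_s|+|Y_s|).$$

**Lemma 8.** *For any gap $s$, the addition creates a cycle if and only if $w\in Y_s$, or $v\in X_s$, or some arc leads from $X_s$ to $Y_s$. If it creates no cycle, then $\delta$ is the minimum number of moves that restore a topological order.*

*Proof.* A path from $w$ to $v$ lies wholly after $s$, lies wholly before $s$, or crosses $s$. These possibilities give the three conditions, and each condition implies such a path.

Suppose there is no cycle. Move $Y_s$ and then $X_s$ into the gap $s$, keeping the order within each set. An arc out of $X_s$ ends in $X_s$ or at an unmoved vertex after $s$. An arc into $X_s$ starts before $s$. The arcs at $Y_s$ are symmetric, and $v$ now precedes $w$. So the new order is topological.

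Conversely, in any valid new order all ancestors of $v$ precede all descendants of $w$. Unmoved vertices keep their relative order. Hence some gap $s$ of the old order follows all unmoved ancestors of $v$ and precedes all unmoved descendants of $w$. Every vertex of the disjoint sets $X_s$ and $Y_s$ was then moved. ∎

We find the best gap by an ordered search in the manner of Alpern et al. [2], but without scanning whole incidence lists. Each arc is *owned* by one of its ends. Berglin and Brodal [4] showed that if the underlying undirected graph always has arboricity at most $\alpha$, ownership can be maintained so that each vertex owns at most $\Delta=O(\alpha+\log n)$ arcs. Their method is deterministic, and takes $O(\log n)$ time and ownership changes per addition or deletion in the worst case.

Each vertex lists the arcs it owns. It keeps its other outgoing arcs in a balanced search tree ordered by head, and its other incoming arcs in a second tree ordered by tail.

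**Lemma 9.** *The first $q$ descendants of $w$ can be generated, in increasing order, in $O(q\Delta\log n)$ time. So can the last $q$ ancestors of $v$, in decreasing order.*

*Proof.* Keep a heap of arcs ordered by head, and begin by generating $w$. On generating a vertex, insert its owned outgoing arcs and the first arc of its outgoing tree. Then repeatedly delete the minimum arc. If it came from a tree, insert its successor in that tree. If its head is new, generate the head.

The first ungenerated descendant has an arc from a generated one, so the vertices appear in the right order. Each deleted arc joins two generated vertices, one of which owns it. So there are at most $q\Delta$ deletions and $O(q\Delta)$ insertions. Ancestors are symmetric. ∎

**Theorem 3.** *If the arboricity never exceeds $\alpha$, an arc addition can be handled deterministically in $O((\delta+1)(\alpha+\log n)\log n)$ worst-case time. The algorithm either reports a cycle or makes exactly $\delta$ moves. An arc deletion takes $O(\log^2n)$ worst-case time.*

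*Proof.* Let $f_1<f_2<\cdots$ be the descendants of $w$, padded with $+\infty$. Let $b_1>b_2>\cdots$ be the ancestors of $v$, padded with $-\infty$. Then
$$\delta=\min\{i+j: b_{j+1}<f_{i+1}\}.$$
Generate the two sequences in step until reaching the least $k\ge0$ with $b_{k+1}<f_{k+1}$. Since $k\le\delta\le2k$, the first $2k+1$ terms of each sequence determine an optimal gap $s$, which a merge finds.

Test the conditions of Lemma 8 by scanning the arcs owned by $X_s\cup Y_s$. If there is no cycle, remove these arcs from the trees that hold them, move the vertices, and reinsert the arcs. No other tree entry is keyed by a moved vertex. Finally, add $(v,w)$ and update ownership, at a cost of $O(\log n)$ per change. A deletion requires only the removal of the arc and the ownership update. ∎

On planar graphs, for example, an addition takes $O((\delta+1)\log^2n)$ time regardless of the vertex degrees. In general $\alpha=O(m^{1/2})$.

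## 5 Lower Bounds and Other Issues

The dependence on the size of the graph in Theorem 3 cannot be removed. We use the following consequence of the online matrix-vector (OMv) conjecture [12]. After polynomial preprocessing of an $N\times N$ Boolean matrix $M$, no algorithm can answer $N$ online queries of the form $u^{\mathsf T}Mv$ in $O(N^{3-\epsilon})$ total time, for any $\epsilon>0$.

**Theorem 4.** *Suppose a deterministic algorithm maintains a topological order, detects cycles, and takes time at most $\tau$ on every addition that has $\delta\le1$ and creates no cycle.*

(a) *If its initialization takes polynomial time and the OMv conjecture holds, then $\tau$ is not $O(m^{1/2-\epsilon})$ for any $\epsilon>0$.*

(b) *In the cell-probe model with $O(\log n)$-bit cells and addresses, $\tau$ is not $o(\log n/\log\log n)$.*

*Proof.* Both parts use one construction. Given a Boolean matrix with $N$ columns, create a vertex for each row, a vertex for each column, and one more vertex $z$. Add an arc from each row to every column in which it has a one.

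Given a set of *marked* columns, build a path, from first vertex to last, through the marked columns, then $z$, then the unmarked columns. In every addition so far the head has no outgoing arc, so $\delta\le1$.

Adding $(z,r)$ for a row $r$ now creates a cycle exactly when $r$ has a one in a marked column. If it creates none, all descendants of $r$ other than $r$ follow $z$. Then $\delta\le1$, whatever order the algorithm has chosen. We can therefore *test* $r$ by running this addition for $\tau$ steps and then undoing its changes to memory. The row avoids the marked columns exactly when the addition finishes without reporting a cycle.

For (a), use the matrix $M$, so that $m=O(N^2)$. To answer a query, mark the columns selected by $v$, test the rows selected by $u$, and undo the construction of the path. This takes $O(N\tau)$ time, which is $O(N^{2-2\epsilon})$ if $\tau=O(m^{1/2-\epsilon})$.

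For (b), we use cell sampling [18]. Let $N$ be a large multiple of four, and let $q=\lfloor(\log_2N)/4\rfloor$. Choose $N^2$ rows, each the set of values of $q$ independent uniformly random columns. By Chernoff's bound and a union bound over all column sets, some choice has two properties:

- Every set of $N/2$ columns contains at least $N^22^{-q}/2$ rows.
- Every set of $N/4$ columns contains at most $2N^24^{-q}$ rows.

Fix such a matrix, and fix the memory state after its arcs have been added. Let $Z$ be any set of $N/2$ columns, and mark the others. Building the path writes at most $N\tau$ cells. Store their addresses and contents in a static dictionary with $O(N\tau)$ cells and constant lookup time [9]. Given the fixed state, a test can be simulated with $O(\tau)$ probes to this dictionary.

Suppose $\tau=o(\log N/\log\log N)$. A random sample of $\lceil N/\log^2N\rceil$ dictionary cells contains all the probes of a given test with probability at least $(\tau\log^2N)^{-O(\tau)}=N^{-o(1)}$. This exceeds $4\cdot2^{-q}$. So some sample suffices to test more than $2N^24^{-q}$ of the rows contained in $Z$, and these rows cover more than $N/4$ columns.

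The sample takes $o(N)$ bits to describe. From it, a decoder that tries every test identifies more than $N/4$ members of $Z$. One bit for each remaining column completes the description. Thus every $Z$ can be described in $3N/4+o(N)$ bits. This is impossible, since there are $2^{N-o(N)}$ such sets. ∎

For constant $\delta$, Theorems 3 and 4 fix the worst-case cost of an addition at $m^{1/2\pm o(1)}$, assuming the OMv conjecture. We do not know whether $\delta$ must multiply the arboricity when $\delta$ is large.

Theorem 2 shows that $5/2$ is not the exponent of topological search, but it does not determine that exponent, and we have no matching examples. The loss is in Lemma 7, where a window may send its whole drift through each of its balanced pieces. Extending Dey's bound to all exchange sequences would give $O(n^{7/3})$ time, and we leave this open.
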